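\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{defn}[thm]{Definition}

\newcommand{\from}{\colon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Nil}{Nil}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\diver}{div}

\title[Rectifiability with varying tangent]{Rectifiability of sub-Riemannian manifolds with varying tangent, and an unrectifiable space with constant tangent}
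\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when a subset of a smooth sub-Riemannian manifold can be covered, up to a null set, by biLipschitz images of subsets of a given real-analytic sub-Riemannian manifold. Neither manifold has to be equiregular, and the tangents may vary. The tangent groups alone do not decide the question, but together with finitely many of their iterated horizontal derivatives they do. We also show that the Carnot rectifiability theorem of Le Donne and Young fails for metric spaces: there is an Ahlfors $4$-regular geodesic space whose tangent at every point is the Heisenberg group and in which every Lipschitz image of a subset of that group is null.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A sub-Riemannian manifold $M$ will be a connected smooth manifold with a smooth bracket-generating subbundle $\Delta\subset TM$ and a smooth inner product on $\Delta$. We give it its Carnot--Carath\'eodory distance $d_M$ and a smooth positive measure $\mu_M$. If $N$ is another such manifold, a \emph{piece} of $N$ in $M$ is a biLipschitz embedding $f\from K\to M$ of a compact set $K\subset N$ such that $f$ and $f^{-1}$ preserve null sets. A Borel set $E\subset M$ is \emph{countably $N$-rectifiable} if the images of countably many pieces cover almost all of it. The condition on null sets is automatic for equiregular manifolds of equal Hausdorff dimension. In general it prevents a line from being $\R^2$-rectifiable.

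Le Donne and Young \cite{LDY} proved that an equiregular manifold $M$ is countably $G$-rectifiable, for a Carnot group $G$, exactly when its nilpotentization $\Nil(M,p)$ is isomorphic to $G$ almost everywhere. Nilpotentizations can vary continuously, and then no Carnot group serves as a model; see \cite{LDY,ALD}. Our first theorem allows the model to be any real-analytic manifold, and it puts no condition on $M$.

The criterion uses a map $\Phi^M$, defined almost everywhere on $M$, which we call the \emph{derived symbol}. Let $\Phi_0(p)$ encode the isomorphism type of the Lie algebra $\g_p$ of $\Nil(M,p)$. Let $\Phi_{k+1}(p)$ encode $\Phi_k(p)$ together with the isomorphism type of the pair $(\g_p,d\Phi_k|_{\Delta_p})$. Then $\Phi^M=\Phi_{n+1}$, where $n=\dim M$. We call a manifold \emph{tame} if, near almost every point, it is equiregular and these maps are smooth of constant rank. Section~\ref{sec:varying} gives the precise definitions and shows that real-analytic manifolds are tame.

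\begin{thm}\label{thm:main}
Let $M$ and $N$ be sub-Riemannian manifolds of the same dimension, with $N$ real-analytic or, more generally, tame. A Borel set $E\subset M$ is countably $N$-rectifiable if and only if
\begin{equation}\label{eq:criterion}
\Phi^M_*(\mu_M|_E)\ll \Phi^N_*\mu_N .
\end{equation}
\end{thm}

Manifolds of different dimensions share no piece of positive measure (Lemma~\ref{lem:blowup}), so the assumption on dimensions loses nothing. When the model is a group, the derivatives carry no information, and we obtain the theorem of \cite{LDY} for arbitrary subsets and without equiregularity.

\begin{cor}\label{cor:group}
Let $M$ be a sub-Riemannian manifold and $G$ a Carnot group. A Borel set $E\subset M$ is countably $G$-rectifiable if and only if $\Nil(M,p)\cong G$ for almost every $p\in E$.
\end{cor}

This applies, for instance, to sets of positive measure with no regular points (Section~\ref{sec:ex1}). One might expect Theorem~\ref{thm:main} to hold with $\Phi_0$ in place of $\Phi$, or for all smooth $N$. Both statements are false.

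\begin{prop}\label{prop:examples}
There are equiregular real-analytic manifolds $M$, $N$ of dimension $12$ and a volume-preserving diffeomorphism $M\to N$ that preserves the isomorphism type of the nilpotentization, such that every piece of $N$ in $M$ is null. There are also smooth manifolds $M$, $N$ and a set $E\subset M$ of positive measure satisfying \eqref{eq:criterion}, such that every piece of $N$ in $M$ is null.
\end{prop}

It remains to ask whether a manifold structure is needed at all. Bate \cite{Bate} proved that a metric space of finite $\cH^n$ measure, with positive lower density and with $n$-dimensional normed spaces as measured tangents almost everywhere, is $n$-rectifiable. Antonelli, Le Donne and Merlo \cite{ALM} characterized $G$-rectifiable spaces by Alberti representations, and put forward a conjecture connecting $G$-rectifiability with uniqueness of measured tangents. The natural common extension of \cite{Bate} and \cite{LDY} would say that a space with positive finite $Q$-density and with measured tangent $G$ almost everywhere is countably $G$-rectifiable, where $Q$ is the Hausdorff dimension of $G$. We disprove this for the first Heisenberg group $\HH$.

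\begin{thm}\label{thm:metric}
There is a compact geodesic metric space $(\MM,d)$ with an Ahlfors $4$-regular measure $\mu$ such that:
\begin{enumerate}
\item For every $p\in\MM$, the spaces $(\MM,d/r,\mu/r^4,p)$ converge as $r\to0$, in the pointed measured Gromov--Hausdorff sense, to $\HH$ with its standard sub-Riemannian distance and Haar measure.
\item There is a Borel set $\MM_0\subset\MM$ of full measure such that $\cH^Q(\MM_0\cap f(K))=0$ for every Carnot group $G$, of Hausdorff dimension $Q$, and every Lipschitz map $f$ from a set $K\subset G$ to $\MM$.
\end{enumerate}
In particular, every Lipschitz image in $\MM$ of a subset of $\HH$ is null, and $\MM_0$ meets every rectifiable curve in zero length.
\end{thm}

We do not determine which other nonabelian Carnot groups admit such examples.

The maps in Theorem~\ref{thm:main} come from copying controls along a tree whose ends form a fat Cantor set. This idea is due to Le Donne and Young, and Di Donato, F\"assler and Orponen \cite{DFO} turned it into a criterion for metric spaces. These arguments can match any point of the model with any nearby point of the target. With varying tangents only certain pairs can be matched, and the main work is to build a space of such pairs to which horizontal curves can be lifted. Differentiating invariants until their rank stabilizes is borrowed from Cartan's equivalence method \cite{Olver}. Here, however, only first-order horizontal conditions arise, and no integrability condition is imposed.

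The space in Theorem~\ref{thm:metric} is a limit of smooth metrics on a nilmanifold. Each step changes the metric at a very small scale while almost preserving both the volume form and the large-scale distances. This contrasts with the Riemannian volume rigidity of Burago and Ivanov \cite{BI}, and it is possible because the integral of the horizontal Jacobian is an indefinite quadratic form. Kozhevnikov \cite{Koz} and Antonelli and Young \cite{AY} exploited a similar freedom of sign for vertical curves, and our iteration over Vitali families resembles the one in \cite{AY}. Detecting unrectifiability by uniformly small Lipschitz functions with large derivative is a standard device; see \cite{ACP}. Earlier, Le Donne, Li and Rajala \cite{LLR} used shortcuts to construct Ahlfors regular distances on $\HH$ without biLipschitz pieces, but those spaces are Lipschitz images of $\HH$. The nonsmooth manifolds of Eriksson-Bique and Le Donne \cite{EL} have tangents that are not Carnot groups.

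\subsection{Outline of paper}
Section~\ref{sec:prelim} extends the usual tangent estimates to almost every point of an arbitrary manifold. Section~\ref{sec:varying} defines the derived symbol and shows that pieces preserve it. Section~\ref{sec:maps} constructs pieces, and Section~\ref{sec:proof} deduces Theorem~\ref{thm:main} and Corollary~\ref{cor:group}. Section~\ref{sec:metric}, which is independent of the others, proves Theorem~\ref{thm:metric}. Section~\ref{sec:examples} contains the smooth examples.

\section{Preliminaries: tangents and distance estimates at almost every point}\label{sec:prelim}

We will often use the following consequence of Taylor's formula: a smooth function that vanishes on a measurable set vanishes to infinite order at each Lebesgue density point of that set.

Let $M$ have dimension $n$ and rank $m$, and let $\Delta_i(p)$ be the span at $p$ of the brackets of at most $i$ horizontal vector fields. Call $p$ \emph{good} if it is a Lebesgue density point, in coordinates, of the set $S_p$ of points that have the same sequence $(\dim\Delta_i)_i$ as $p$. Regular points are good, and almost every point is good.

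Fix a good point $p$ and an orthonormal frame $X_1,\dots,X_m$ near $p$. Extend it to a frame $Z_1,\dots,Z_n$ of iterated brackets of the $X_i$, of lengths $w_1\le\dots\le w_n=s$, so that the $Z_j(p)$ with $w_j\le i$ form a basis of $\Delta_i(p)$. The same frame is adapted in this way at all nearby points of $S_p$. Take privileged coordinates centered at $p$ with $Z_j(p)=\partial_j$, and put $\delta_rx=(r^{w_j}x_j)_j$. The following standard facts do not require $p$ to be regular; see \cite[Sections 4, 5, 7]{Bel} and \cite[Chapter 2]{Jean}.
\begin{enumerate}
\item[(a)] The fields $X_i^r=r(\delta_{1/r})_*X_i$ equal $\hat X_i+O(r)$, locally uniformly with all derivatives. The $\hat X_i$ are complete and homogeneous, they generate a stratified Lie algebra $\g_p$ of step $s$, and their brackets span $\R^n$ everywhere.
\item[(b)] The distances $d^r(x,y)=d_M(\delta_rx,\delta_ry)/r$ converge locally uniformly to the distance $d_p$ defined by the $\hat X_i$, and $d^r$-balls of fixed radius about $0$ stay bounded. On bounded sets, $d^r$ and $d_p$ are at most $C|x-y|^{1/s}$, uniformly for small $r$.
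\end{enumerate}

Write an iterated bracket of length $w$ as $W=\sum_jc^jZ_j$. If $w_j>w$, then $c^j$ vanishes on $S_p$ near $p$, hence to infinite order at $p$. So $r^{w-w_j}c^j\circ\delta_r\to0$ whenever $w_j\neq w$, and the corresponding bracket of the $\hat X_i$ is $\hat W=\sum_{w_j=w}c^j(p)\hat Z_j$. Therefore $\hat Z_1,\dots,\hat Z_n$ is a basis of $\g_p$, and $(\R^n,d_p)$ is a Carnot group $\Nil(M,p)$ with identity $0$. Its Lie algebra is $\bigoplus_i\Delta_i(p)/\Delta_{i-1}(p)$, with first stratum $\Delta_p$. Moreover, at the nearby good points of $S_p$, the structure constants are the values of fixed smooth functions.

Let $Q(p)=\sum_jw_j$. By (b), the ratio $\mu_M(B(p,r))/r^{Q(p)}$ has a positive finite limit at each good point. Hence the Lebesgue density theorem holds for metric balls \cite[Section 3.4]{HKST}. By the density theorems for Hausdorff measures \cite[Section 2.4]{AT},
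\begin{equation}\label{eq:hausdorff}
\text{on $\{p\text{ good}: Q(p)=Q\}$, the measure $\cH^Q$ is $\sigma$-finite and equivalent to $\mu_M$.}
\end{equation}

For a bounded control $u\from[0,\ell]\to\R^m$, let $[u]_p$ be the endpoint of the solution of $\dot x=\sum u_i\hat X_i(x)$ starting at $0$. We need a version of Bella\"iche's estimate that tolerates a small nonhorizontal error.

\begin{lemma}\label{lem:endpoint}
Let $p$ be good and let $\Lambda\ge1$. There is a $C>0$ with the following property. Suppose that $\ell<1/C$ and that $\gamma\from[0,\ell]\to M$ starts at $p$ and satisfies, in coordinates,
$$\dot\gamma=\sum_i(u_i+v_i)X_i(\gamma)+e,\qquad |u|\le\Lambda,\quad |v|\le\Lambda\ell,\quad |e|\le\Lambda\ell^s.$$
Then $|d_M(p,\gamma(\ell))-d_p(0,[u]_p)|\le C\ell^{1+1/s}$.
\end{lemma}
\begin{proof}
While it stays in a bounded set, $x(t)=\delta_{1/\ell}\gamma(\ell t)$ satisfies $\dot x=\sum u_i(\ell t)\hat X_i(x)+O(\ell)$. By Gronwall's inequality, $x(1)=y+O(\ell)$, where $y=\delta_{1/\ell}[u]_p$. So $d^\ell(x(1),y)\le C\ell^{1/s}$ by (b).

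Next, apply the control of a $d_p$-geodesic from $0$ to $y$ to the fields $X_i^\ell$. The endpoint is $y+O(\ell)$, so $d^\ell(0,y)\le d_p(0,y)+C\ell^{1/s}$. The same argument with the two structures exchanged gives $d_p(0,y)\le d^\ell(0,y)+C\ell^{1/s}$. Multiplying by $\ell$ finishes the proof.
\end{proof}

\section{Manifolds with varying tangent}\label{sec:varying}

We use two facts from real algebraic geometry. The first is \emph{definable choice}: a semialgebraic family of nonempty sets has a semialgebraic section, and a semialgebraic equivalence relation has a semialgebraic choice of representatives \cite[Chapter 6, \S1]{vdD}. The second is that the domain of a semialgebraic map splits into finitely many semialgebraic analytic submanifolds, on each of which the map is analytic \cite[Chapter 9]{BCR}.

A map defined almost everywhere on a Borel set is \emph{piecewise smooth} if countably many Borel sets cover almost all of its domain and, on each of them, it agrees with a smooth map defined on an open set. Two smooth maps that agree on a set have the same differential almost everywhere on it. So a piecewise smooth map has a differential, which is well defined almost everywhere and is again piecewise smooth. By the second fact above, a semialgebraic function of a piecewise smooth map is piecewise smooth.

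Consider pairs $(\g,\xi)$, where $\g$ is an $n$-dimensional stratified Lie algebra and $\xi$ is a linear map from its first stratum to $\R^l$. An isomorphism $(\g,\xi)\to(\g',\xi')$ is a stratified isomorphism $L$ with $\xi'\circ L=\xi$. In a graded basis, a pair is described by the dimensions of the strata, the structure constants and the matrix of $\xi$. These descriptions form a semialgebraic set, and isomorphism is a semialgebraic relation on it. For each $n$ and $l$, fix a semialgebraic map $\kappa$, with values in a Euclidean space, such that $\kappa(\g,\xi)=\kappa(\g',\xi')$ if and only if the pairs are isomorphic. We write $\kappa(\g)$ when $l=0$.

\begin{defn}
For an $n$-dimensional sub-Riemannian manifold $M$, define piecewise smooth maps
$$\Phi^M_0(p)=\kappa(\g_p),\qquad \Phi^M_{k+1}(p)=\bigl(\Phi^M_k(p),\,\kappa(\g_p,d\Phi^M_k|_{\Delta_p})\bigr).$$
The \emph{derived symbol} is $\Phi^M=\Phi^M_{n+1}$. A point is \emph{tame} if it has an equiregular neighborhood on which each of $\Phi^M_0,\dots,\Phi^M_{n+1}$ agrees almost everywhere with a smooth map of constant rank. The manifold is \emph{tame} if almost every point is tame.
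\end{defn}

\begin{lemma}
The tame points form an open dense set. If $M$ and $\Delta$ are real-analytic, then $M$ is tame.
\end{lemma}
\begin{proof}
Say that an open set is large if it is dense or, in the analytic case, if it has full measure. The sign of a smooth (respectively analytic) function is locally constant on a large set. Applying this to minors, we see that $M$ is locally equiregular on a large set, and that any smooth (analytic) map has locally constant rank on a large set.

Let $c$ be a smooth (analytic) map into the domain of $\kappa$. The submanifolds on which $\kappa$ is analytic are described by the signs of finitely many polynomials. So on a large set $c$ locally takes values in just one of them, and there $\kappa\circ c$ is smooth (analytic). The lemma follows by induction on $k$.
\end{proof}

\begin{lemma}\label{lem:blowup}
Let $f\from K\to M$ be a piece of $N$ in $M$, where the dimensions are arbitrary. Let $\phi$ and $\psi$ be piecewise smooth maps from $M$ and $N$ to $\R^l$, $l\ge0$, such that $\phi\circ f=\psi$ almost everywhere on $K$. Then for almost every $q\in K$,
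$$(\g_q,d\psi|_{\Delta_q})\cong(\g_{f(q)},d\phi|_{\Delta_{f(q)}}).$$
Consequently, if $\mu_N(K)>0$, then $\dim M=\dim N$ and $\Phi^M\circ f=\Phi^N$ almost everywhere on $K$.
\end{lemma}
\begin{proof}
After splitting almost all of $K$ into countably many compact sets of positive measure, we may assume that $\phi$ and $\psi$ are smooth, that $\phi\circ f=\psi$ on $K$, and that $K$ and $f(K)$ each consist of good points with constant $Q$. By \eqref{eq:hausdorff}, the two values of $Q$ are the Hausdorff dimensions of $K$ and $f(K)$, so they are equal.

Let $q$ be a metric density point of $K$ and let $p=f(q)$. In privileged coordinates, the sets $\delta_{1/r}K$ become dense in $\R^{\dim N}$ as $r\to0$. By (b), a subsequence of the maps $\delta_{1/r}\circ f\circ\delta_r$ converges to a biLipschitz embedding $F\from\Nil(N,q)\to\Nil(M,p)$. The maps $(\phi\circ\delta_r-\phi(p))/r$ converge to $\hat\phi(x)=\sum_{i\le m}x_iX_i\phi(p)$, which is the homomorphism $\Nil(M,p)\to\R^l$ induced by $d\phi|_{\Delta_p}$. The same holds for $\psi$, and $\hat\phi\circ F=\hat\psi$.

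By Pansu's theorem \cite{Pansu}, $F$ is differentiable at some point. Its differential $L$ there is an injective graded homomorphism with $\hat\phi\circ L=\hat\psi$. Since $Q(p)=Q(q)$, it is an isomorphism. For the last assertion, apply this first with $l=0$ and then successively with $\phi=\Phi_k^M$ and $\psi=\Phi_k^N$.
\end{proof}

\section{BiLipschitz maps with images of positive measure}\label{sec:maps}

This section proves the following.

\begin{prop}\label{prop:piece}
Let $M$ and $N$ be as in Theorem~\ref{thm:main}. If $E\subset M$ has positive measure and satisfies \eqref{eq:criterion}, then $E$ contains the image of a piece of $N$ of positive measure.
\end{prop}

Condition \eqref{eq:criterion} passes to subsets, so we may freely replace $E$ by a subset of positive measure.

\subsection{Constructing the space of matched pairs}
Near a tame point of $N$, the ranks of $\Phi_0^N,\dots,\Phi_{n+1}^N$ form a nondecreasing sequence in $\{0,\dots,n\}$. So $\Phi^N_k$ and $\Phi^N_{k+1}$ have the same rank $r$ for some $k\le n$. By the constant rank theorem, almost all of $N$ is covered by countably many equiregular open sets $U$, each with an orthonormal frame $Y_1,\dots,Y_m$, adapted brackets and an index $k$, on which
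$$\Phi_k^N=\iota\circ\psi,\qquad \Phi^N_{k+1}=F\circ\psi$$
almost everywhere. Here $\psi\from U\to\Sigma$ is a submersion onto an open cube in $\R^r$, the map $\iota$ is an embedding, and $F$ is a smooth map whose first component is $\iota$.

The measure $\Phi^N_*\mu_N$ has the same null sets as the sum of the measures $\Phi^N_*(\mu_N|_U)$. By the Radon--Nikodym theorem, after shrinking $E$ there is a single $U$ with
$$(\Phi^M_{k+1})_*(\mu_M|_E)\ll(\Phi^N_{k+1})_*(\mu_N|_U).$$
Thus, almost everywhere on $E$, the map $\phi=\iota^{-1}\circ\Phi_k^M$ is defined and $\Phi^M_{k+1}=F\circ\phi$. Moreover, $\phi_*(\mu_M|_E)$ is absolutely continuous with respect to Lebesgue measure on $\Sigma$.

Since $\phi$ is piecewise smooth, we may assume that it is the restriction of a smooth map from an open set $O\supset E$ to $\Sigma$. By Sard's theorem and absolute continuity, almost no point of $E$ is critical. After shrinking $E$, $O$, $\Sigma$ and $U$, we may therefore assume that $O=\Sigma\times P$, where $P$ is a ball in $\R^{n-r}$ and $\phi$ is the projection. (If $r=n$, then $P$ is a point with counting measure.) We may also assume that $E$ consists of good points at which a fixed orthonormal frame $X_i$ on $O$, with fixed brackets, is adapted. Define
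$$\cR=U\times P,\qquad \theta\from \cR\to O,\qquad \theta(q,y)=(\psi(q),y).$$
This is a surjective submersion, so $\theta^{-1}(E)$ has positive measure.

For almost every $z=(q,y)\in\theta^{-1}(E)$, the point $p=\theta(z)$ satisfies $\Phi^M_{k+1}(p)=F(\psi(q))=\Phi^N_{k+1}(q)$. As $d\iota$ is injective, this means that there is a stratified isomorphism
\begin{equation}\label{eq:L}
L_z\from\g_q\to\g_p\qquad\text{with}\qquad d\phi\circ L_z=d\psi\ \text{ on }\Delta_q.
\end{equation}
Write $L_zY_i=\sum_ja_{ij}(z)X_j$. By definable choice, we can take the matrix $a(z)$ to be a semialgebraic function of the two sets of structure constants and of the vectors $Y_i\psi(q)$ and $X_j\phi(p)$. It is then piecewise smooth in $z$. Hence there is a compact set $\cR'\subset\theta^{-1}(E)$ of positive measure on which \eqref{eq:L} holds and $a$ agrees with a smooth matrix function on $\cR$, still called $a$.

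Let $W_i$ be the vector field on $\cR$ whose $U$-component is $Y_i$ and whose $P$-component is that of $\sum_ja_{ij}X_j\circ\theta$. Then
$$d\theta(W_i)=\sum_ja_{ij}X_j\circ\theta+e_i,$$
where $e_i$ is smooth and vanishes on $\cR'$ by \eqref{eq:L}. An \emph{admissible curve} is a solution of $\dot\zeta=\sum u_iW_i(\zeta)$ with $|u|\le1$. Let $s$ be the step of $U$.

\begin{lemma}\label{lem:transfer}
After replacing $\cR'$ by a compact subset of positive measure, there is a $C>0$ with the following property. If an admissible curve joins $z=(q,y)\in\cR'$ to $z'=(q',y')$ in time $\ell<1/C$, then
\begin{equation}\label{eq:transfer}
C^{-1}d_N(q,q')-C\ell^{1+1/s}\le d_M(\theta(z),\theta(z'))\le Cd_N(q,q')+C\ell^{1+1/s}.
\end{equation}
\end{lemma}
\begin{proof}
Let $z$ be a Lebesgue density point of $\cR'$ and let $p=\theta(z)$. The $e_i$ vanish to infinite order at $z$, so along the curve we have $a=a(z)+O(\ell)$ and $e_i=O(\ell^s)$. Applying Lemma~\ref{lem:endpoint} in $N$ and in $M$ gives
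\begin{align*}
d_N(q,q')&=d_q(0,[u]_q)+O(\ell^{1+1/s}),\\
d_M(p,\theta(z'))&=d_p(0,[u\,a(z)]_p)+O(\ell^{1+1/s}).
\end{align*}
The group isomorphism induced by $L_z$ is biLipschitz and sends $[u]_q$ to $[u\,a(z)]_p$. This proves \eqref{eq:transfer} with a constant depending on $z$. For each large integer $C$, the set of $z\in\cR'$ for which $C$ works is closed. One of these sets has positive measure.
\end{proof}

\subsection{Constructing $K$}
The next lemma is a variant of the Cantor set and tree of \cite[Section 4]{LDY}.

\begin{lemma}\label{lem:tree}
Let $K_0\subset U$ be compact of positive measure and let $\eps>0$. For arbitrarily small $\tau>0$, there are a compact set $K\subset K_0$ of positive measure, a point $q_0\in K_0$, and controls $u^q\from[0,\tau]\to\R^m$, $q\in K$, with $|u^q|\le1$, such that:
\begin{enumerate}
\item $u^q$ steers $q_0$ to $q$ in the frame $(Y_i)$;
\item $u^q(t)=u^{q'}(t)$ for $t\le\tau-16\,d_N(q,q')^{1/(1+\eps)}$.
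\end{enumerate}
\end{lemma}
\begin{proof}
For large $k$, let $\mathcal N_k$ be an ordered maximal $2^{-k}$-separated subset of $K_0$. For $t\in[1,2]$, let $B_k(t)$ be the set of $q\in K_0$ such that $|d_N(q,c)-t2^{-k}|\le2^{-k(1+\eps)}$ for some $c\in\mathcal N_k$. Since $U$ is locally Ahlfors regular, each $q$ is within $3\cdot2^{-k}$ of boundedly many points of $\mathcal N_k$. By Fubini's theorem, there is a $t_k$ with $\mu_N(B_k(t_k))\le C2^{-k\eps}$. For large $k_0$ we can therefore find a compact set $K\subset K_0\setminus\bigcup_{k\ge k_0}B_k(t_k)$ of positive measure and diameter at most $2^{-k_0(1+\eps)}$.

Let $c_k(q)$ be the first point of $\mathcal N_k$ at distance less than $t_k2^{-k}$ from $q$. If $q,q'\in K$ and $d_N(q,q')\le2^{-k(1+\eps)}$, then $c_j(q)=c_j(q')$ for $k_0\le j\le k$. In particular, $c_{k_0}$ is a constant $q_0$ on $K$.

For each $c\in\mathcal N_k$ and $c'\in\mathcal N_{k+1}$ at distance at most $3\cdot2^{-k}$, fix a control of norm at most $1$ that steers $c$ to $c'$ in time $4\cdot2^{-k}$. Concatenate these along $c_{k_0}(q),c_{k_0+1}(q),\dots$ to obtain $u^q$, with $\tau=8\cdot2^{-k_0}$. If $k$ is the largest integer with $d_N(q,q')\le2^{-k(1+\eps)}$, then $u^q$ and $u^{q'}$ agree until time $\tau-8\cdot2^{-k}$. This gives (2).
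\end{proof}

\subsection{Constructing $f$}
The tree must be lifted so that many of its ends land in $\cR'$. We achieve this by averaging over the starting point.

\begin{proof}[Proof of Proposition~\ref{prop:piece}]
Let $K_0\subset U$ be a compact set of positive measure such that the slice $\cR'_q\subset P$ has positive measure for each $q\in K_0$. Let $P_1$ be a relatively compact open subset of $P$ containing the projection of $\cR'$. Apply Lemma~\ref{lem:tree} with $\eps=1/(2s)$ and $\tau$ small.

For $q\in K$ and $y\in P_1$, the admissible curve with control $u^q$ that starts at $(q_0,y)$ ends at a point $(q,\Theta_q(y))$, which depends continuously on $(q,y)$. The curves can also be run backwards, so for small $\tau$ each $\Theta_q$ is a diffeomorphism from $P_1$ onto a set containing $\cR'_q$. Thus $\Theta_q^{-1}(\cR'_q)$ has positive measure for every $q\in K$. By Fubini's theorem, there is a $y$ such that the compact set
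$$K'=\{q\in K:(q,\Theta_q(y))\in\cR'\}$$
has positive measure. Define $f\from K'\to E$ by $f(q)=\theta(q,\Theta_q(y))$.

Let $q,q'\in K'$. By Lemma~\ref{lem:tree}(2), the points $(q,\Theta_q(y))$ and $(q',\Theta_{q'}(y))$ are joined by an admissible curve in time $\ell\le32\,d_N(q,q')^{1/(1+\eps)}$. Since $\eps<1/s$, the error terms in \eqref{eq:transfer} are $o(d_N(q,q'))$, uniformly. So $f$ is biLipschitz on every subset of $K'$ of small enough diameter. By \eqref{eq:L} we have $Q(f(q))=Q(q)$, so by \eqref{eq:hausdorff} its restrictions to small compact sets are pieces. One of them has positive measure.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Condition \eqref{eq:criterion} $\Rightarrow$ $E$ is countably $N$-rectifiable}
We may assume that $\mu_M(E)<\infty$. Countable unions of countably $N$-rectifiable sets are countably $N$-rectifiable, so $E$ has such a subset $E'$ of maximal measure. If $E\setminus E'$ had positive measure, Proposition~\ref{prop:piece} would contradict maximality.

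\subsection{$E$ is countably $N$-rectifiable $\Rightarrow$ condition \eqref{eq:criterion}}
Let $B$ be a Borel set such that $(\Phi^N)^{-1}(B)$ is null. By Lemma~\ref{lem:blowup}, the image of each piece meets $(\Phi^M)^{-1}(B)$ in a null set. Hence so does $E$. This direction does not use tameness.\qed

\begin{proof}[Proof of Corollary~\ref{cor:group}]
Necessity follows from Lemma~\ref{lem:blowup}. Conversely, suppose that $\Nil(M,p)\cong G$ almost everywhere on $E$. Isomorphic Carnot algebras are isomorphic as stratified algebras, so $\Phi_0^M$ agrees almost everywhere on $E$ with the constant $\Phi_0^G$. A map that is constant on $E$ has zero differential almost everywhere on $E$. By induction, $\Phi^M$ agrees almost everywhere on $E$ with the constant $\Phi^G$, and Theorem~\ref{thm:main} applies.
\end{proof}

\section{An unrectifiable space with constant tangent}\label{sec:metric}

Write $\HH=\R^3$, with left-invariant fields $X=\partial_x-\frac y2\partial_z$, $Y=\partial_y+\frac x2\partial_z$ and $Z=[X,Y]=\partial_z$. Let $\|g\|$ be the distance from $0$ to $g$, let $\pi_0(x,y,z)=(x,y)$, and let $\BB$ be the open Euclidean unit ball. For an $\R^2$-valued map $u$, let $Du$ be the matrix with columns $Xu$ and $Yu$, and let $\diver u$ be its trace. Matrices carry the Hilbert--Schmidt norm.

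A matrix $A\in\GL_2(\R)$ acts on $\HH$ by the automorphism $(x,y,z)\mapsto(A(x,y),z\det A)$. This multiplies volume by $(\det A)^2$, and $D(u\circ A)=(Du\circ A)A$. The matrix $rI$ acts by the dilation $\delta_r$.

\subsection{Constructing the perturbation}

\begin{lemma}\label{lem:bump}
There are $v,v',h\in C_c^\infty(\BB,\R^2)$ such that, as $\eps\to0$, the maps $w_\eps=\eps v+\eps^2v'$ satisfy
\begin{gather}
\det(I+Dw_\eps)=1+O(\eps^3)\quad\text{uniformly},\label{eq:det}\\
\frac1{|\BB|}\int_\BB Dh\,(I+Dw_\eps)^{-1}=\eps I+O(\eps^2).\label{eq:drift}
\end{gather}
\end{lemma}
\begin{proof}
On the space of smooth compactly supported $v=(\phi,\psi)$ with $\diver v=0$, consider the quadratic form
$$q(v)=\int\det Dv=\int\psi\,Z\phi .$$
The second equality is an integration by parts. We claim that $q$ takes both signs.

Let $f\ne0$ be a test function, let $k=Yf$, and let $v=(Yk,-Xk-Zf)$. Then $\diver v=Zk-YZf=0$. Integrating by parts in two ways,
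$$\int Xk\,YZk=-\int k\,XYZk=\int k\,YXZk,$$
so this integral equals $-\frac12\int k\,Z^2k=\frac12\int(Zk)^2$. Hence
$$q(v)=-\int Xk\,YZk-\int Zf\,Y^2Zf=\tfrac12\int(Zk)^2>0.$$

For the other sign, identify $\R^2$ with $\mathbb C$ and let $u=(1+x^2+y^2-4iz)^{-1}$. Then $(X-iY)u=0$, which says that $Du$ is symmetric and trace-free. The same is true of $D(Zu)$, so $\det D(Zu)=-\frac12|D(Zu)|^2$, and this is not identically zero. To cut off, we use the operator
$$\mathcal Pb=Zb+(-Y\diver b,\;X\diver b),$$
which is a form of Rumin's second-order differential \cite{Rumin}. It satisfies $\diver\mathcal Pb=0$ for every $b$, and $\mathcal Pu=Zu$. Let $\chi$ be a test function equal to $1$ near $0$, and let $v_R=\mathcal P((\chi\circ\delta_{1/R})u)$. Horizontal derivatives of $u$ of order $j$ are $O((1+\|g\|)^{-2-j})$, so $Dv_R=O((1+\|g\|)^{-5})$ uniformly in $R\ge1$. By dominated convergence, $q(v_R)\to\int\det D(Zu)<0$.

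It follows that $q(v)=0$ for some $v=(\phi,\psi)\ne0$. After a dilation, $v$ is supported in $\BB$. Since $\det Dv$ has integral zero, it is the Euclidean divergence of a smooth field compactly supported in $\BB$. So it has the form $Xa+Yb+Zc$ with $a,b,c\in C_c^\infty(\BB)$. Put $v'=-(a+Yc,\;b-Xc)$. Then $\diver v'=-\det Dv$, and
$$\det(I+Dw_\eps)=1+\eps\diver v+\eps^2(\diver v'+\det Dv)+O(\eps^3)$$
gives \eqref{eq:det}.

For any $h=(h_1,h_2)\in C_c^\infty(\BB,\R^2)$, we have $\int Dh=0$, so the integral in \eqref{eq:drift} is $-\eps\int Dh\,Dv+O(\eps^2)$. Using $X\phi+Y\psi=0$ and integrating by parts, the $i$th row of $-\int Dh\,Dv$ is
$$\int h_i\,(XX\phi+YX\psi,\;XY\phi+YY\psi)=\int h_i\,(-Z\psi,\;Z\phi).$$
So we can choose $h$ to satisfy \eqref{eq:drift}, provided that $Z\phi$ and $Z\psi$ are linearly independent. If they were dependent, then $\phi$ and $\psi$ would be dependent, having compact support. Then $v$ would be a scalar function times a fixed vector, and $\diver v=0$ would make that function constant along a nonzero left-invariant field. This would force $v=0$.
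\end{proof}

\subsection{Constructing the distance}
Let $\MM=\Gamma\backslash\HH$, where $\Gamma$ is a lattice with $\pi_0(\Gamma)=\Z^2$. The fields $X$ and $Y$, the right action of $\HH$, and Lebesgue measure $\mu_0$ descend to $\MM$, and $\pi_0$ descends to a map to $\TT^2=\R^2/\Z^2$. Suppose that $\varpi\from\MM\to\TT^2$ is smooth and $D\varpi$ is everywhere invertible. Let $d_\varpi$ be the sub-Riemannian distance in which the length of a horizontal curve $\gamma$ is the Euclidean length of $\varpi\circ\gamma$.

\begin{lemma}\label{lem:stable}
If $\varpi_i\to\varpi$ uniformly, and the matrices $D\varpi_i$ and their inverses are uniformly bounded, then $d_{\varpi_i}\to d_\varpi$ uniformly.
\end{lemma}
\begin{proof}
The distances are uniformly biLipschitz to $d_\varpi$, so it suffices to prove pointwise convergence. A sequence of horizontal curves $\gamma_i$ of bounded speed has a subsequence converging to a horizontal curve $\gamma$, and then $\varpi_i\circ\gamma_i\to\varpi\circ\gamma$. Lower semicontinuity of length in $\TT^2$ gives $\liminf d_{\varpi_i}\ge d_\varpi$.

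Conversely, let $\gamma$ be a $d_\varpi$-geodesic from $p$ to $q$. Let $\gamma_i$ be the horizontal curve from $p$ with $(\varpi_i\circ\gamma_i)'=(\varpi\circ\gamma)'$. Any limit of the $\gamma_i$ is a horizontal curve from $p$ with the same image under $\varpi$ as $\gamma$, so it equals $\gamma$ by uniqueness for ODEs. Thus $\gamma_i$ has $d_{\varpi_i}$-length $d_\varpi(p,q)$, and its endpoint tends to $q$.
\end{proof}

From now on, $C$ and the constants in $O(\cdot)$ depend only on $v$, $v'$, $h$ and $\Gamma$. Let $\eps_k=(k+k_*)^{-1/2}$, with $k_*$ so large that $|Dw_{\eps_k}|\le\frac14$ and $\eps_k\le\frac12$ for all $k$. We will use that $\sum\eps_k^2=\infty$ while $\sum\eps_k^3<\infty$. For each $j\ge1$, choose $n_j\geq j$ with $b_j=\sum_{k=j}^{n_j}\eps_k^2\ge j$. Set $a_k^j=\eps_k/b_j$ for $j\le k\le n_j$, and $a^j_k=0$ otherwise. Then
\begin{equation}\label{eq:weights}
\sum_ka^j_k\eps_k=1,\qquad \sum_k(a_k^j)^2\le\frac1j,\qquad\sum_ka_k^j\eps_k^2\le\eps_j.
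\end{equation}

We construct, by induction on $k$, smooth maps $\pi_k\from\MM\to\TT^2$, smooth test maps $H^j_k\from\MM\to\R^2$ that vanish for $j>k$, and scales $\rho_k$. We start with $\pi_0$, $H^j_0=0$ and $\rho_0=1$, and we write
$$A_k=D\pi_k,\qquad d_k=d_{\pi_k},\qquad S^j_k=(DH^j_k)A_k^{-1}.$$

At step $k$, a \emph{tile} is a set $T=\tau_T(\BB)$, where
$$\tau_T(g)=p_T\cdot\bigl(r_TA_{k-1}(p_T)^{-1}\bigr)g$$
for some $p_T\in\MM$ and some small $r_T>0$. The map $\tau_T$ has constant Jacobian. For $u\in C_c^\infty(\BB,\R^2)$, let $u_T=r_T\,u\circ\tau_T^{-1}$, extended by zero. Then $Du_T=(Du\circ\tau_T^{-1})A_{k-1}(p_T)$ on $T$. By the Vitali covering theorem, there are finite families of disjoint tiles, with $\max r_T$ as small as we like, that miss a set of measure at most $2^{-k}$. Given such a family, let $\chi^j_T=1$ if $|S^j_{k-1}(p_T)|\le3$ and $\chi^j_T=0$ otherwise, and define
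\begin{align*}
\pi_k&=\pi_{k-1}+\sum_T(w_{\eps_k})_T,\\
H^j_k&=H^j_{k-1}+\sum_T\Bigl(S^j_{k-1}(p_T)\,(w_{\eps_k})_T+\chi^j_T\,a^j_k\,h_T\Bigr).
\end{align*}
Off the tiles, $A_k=A_{k-1}$ and $S^j_k=S^j_{k-1}$. Let $\eta_k=Dh\,(I+Dw_{\eps_k})^{-1}$. On a tile $T$, direct differentiation gives
\begin{align}
A_kA_{k-1}^{-1}&=I+Dw_{\eps_k}\circ\tau_T^{-1}+o(1),\label{eq:A}\\
S^j_{k-1}&=S^j_{k-1}(p_T)+o(1),\label{eq:Sold}\\
S^j_k&=S^j_{k-1}(p_T)+\chi^j_T\,a^j_k\,\eta_k\circ\tau_T^{-1}+o(1),\label{eq:S}
\end{align}
uniformly as $\max r_T\to0$. Only the finitely many indices $j\le k$ matter here. We take the tiles so small that these errors are at most $\min\{2^{-k},\eps_k^3\}$ and, using Lemma~\ref{lem:stable}, that $\pi_k$, $d_k$ and $H^j_k$ differ from their predecessors by at most $4^{-k}\rho_{k-1}$ in the uniform norm.

Finally, for $p\in\MM$, let $\theta_{k,p}(g)=p\cdot A_k(p)^{-1}g$. By continuity and compactness, we can choose $\rho_k\le\rho_{k-1}/2$ so that the following hold for every $p$.
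\begin{enumerate}
\item[(i)] On $\{\|g\|\le k\rho_k\}$, the map $\theta_{k,p}$ is a $(1+1/k)$-biLipschitz embedding into $(\MM,d_k)$. Its image contains the $d_k$-ball of radius $k\rho_k/3$ about $p$ and has $d_0$-diameter at most $1/k$.
\item[(ii)] On this image, $|A_kA_k(p)^{-1}-I|\le1/k$, and $|S^j_k-S^j_k(p)|\le1/k$ for all $j$.
\end{enumerate}
This completes the induction. The uniform limits
$$d=\lim_k d_k,\qquad\pi=\lim_k\pi_k,\qquad H^j=\lim_k H^j_k$$
exist, and each is within $4^{-k}\rho_k$ of its $k$th approximation. In particular, $H^j\to0$ uniformly as $j\to\infty$.

\begin{proof}[Proof of Theorem~\ref{thm:metric}(1)]
If $d(p,q)=0$, then $d_k(p,q)\le4^{-k}\rho_k$ for all $k$, so $p=q$ by (i). Thus $d$ is a continuous distance on the compact space $\MM$, and it induces the manifold topology. It is geodesic, being a uniform limit of geodesic distances.

By \eqref{eq:det} and \eqref{eq:A}, we have $\det A_k/\det A_{k-1}=1+O(\eps_k^3)$, and this ratio is bounded below by a positive constant. So $\det A_k$ converges uniformly to a positive continuous function $J$. Let $\mu=J^2\mu_0$.

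Let $\rho_{k+1}\le r\le\rho_k$. By \eqref{eq:A}, we have $d_{k+1}=(1+O(\eps_k))d_k$, and hence
$$d=(1+O(\eps_k))\,d_k+O(4^{-k}r).$$
Fix $R>0$ and consider $\theta_{k,p}\circ\delta_r$ on $\{\|g\|\le R\}$, as a map to $(\MM,d/r)$. By (i), as $r\to0$ this map is injective, it changes distances by $o(1)$, and its image contains the ball of radius $R-o(1)$ about $p$. It pushes Lebesgue measure forward to $r^{-4}(\det A_k(p))^2\mu_0=(1+o(1))r^{-4}\mu$ on its image. This proves the convergence. All the errors are uniform in $p$, so $\mu$ is Ahlfors $4$-regular.
\end{proof}

\subsection{Proof of unrectifiability}
The drift in \eqref{eq:drift} makes the derivative of $H^j$ with respect to $\pi$ close to the identity on most of $\MM$, even though $H^j$ is uniformly small.

\begin{lemma}\label{lem:test}
We have $|S^j_k|\le C$ for all $j$ and $k$, and each $H^j$ is $C$-Lipschitz with respect to $d$. The uniform limits $S^j=\lim_kS^j_k$ exist, and $S^j\to I$ in $L^2(\mu_0)$ as $j\to\infty$.
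\end{lemma}
\begin{proof}
Fix $j$ and drop it from the notation. By \eqref{eq:S}, on a tile with $\chi_T=1$ we have $|S_k|\le4+\sup|\eta_k|\le C$. At all other points, $|S_k-S_{k-1}|\le2^{1-k}$ by \eqref{eq:Sold} and \eqref{eq:S}. So $|S_k|\le C$ for all $k$. Thus $H_k$ is $C$-Lipschitz for $d_k$, and this passes to the limit. For $k>n_j$, the bound $|S_k-S_{k-1}|\le2^{1-k}$ holds everywhere, so $S_k$ converges uniformly.

Let $t_k=\sum_{i\le k}a_i\eps_i\in[0,1]$ and $e_k=\int|S_k-t_kI|^2\,d\mu_0$. On a tile $T$ of step $k$, put $V=S_{k-1}(p_T)-t_{k-1}I$. Then
$$S_k-t_kI=V+a_k(\chi_T\,\eta_k\circ\tau_T^{-1}-\eps_kI)+O(2^{-k}).$$
If $\chi_T=1$, then by \eqref{eq:drift} the mean of $|S_k-t_kI|^2$ on $T$ is at most $|V|^2+C(a_k\eps_k^2+a_k^2+2^{-k})$. If $\chi_T=0$, then $|V|\ge3-\sqrt2>1$, so the mean is at most $(1+Ca_k\eps_k)|V|^2+C2^{-k}$. The complement of the tiles contributes at most $C2^{-k}$ to $e_k$. Using \eqref{eq:Sold}, we obtain
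$$e_k\le(1+Ca_k\eps_k)e_{k-1}+C(a_k\eps_k^2+a_k^2+2^{-k}).$$
Since $e_{j-1}=0$, it follows from \eqref{eq:weights} that $e_k\le C(\eps_j+1/j+2^{-j})$ for all $k$. As $t_k=1$ for $k\ge n_j$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:metric}(2)]
Restrict $j$ to a subsequence along which $S^j\to I$ pointwise on a Borel set $\MM_0$ of full measure.

Fix $p$ and $j$. By (ii), on $\{\|g\|\le k\rho_k\}$ we have $D(\pi_k\circ\theta_{k,p})=I+O(1/k)$ and $D(H^j_k\circ\theta_{k,p})=S^j_k(p)+O(1/k)$. Hence, as $k\to\infty$, locally uniformly in $g\in\HH$,
\begin{equation}\label{eq:blow}
\begin{split}
\pi(\theta_{k,p}(\delta_{\rho_k}g))&=\pi(p)+\rho_k\,\pi_0(g)+o(\rho_k),\\
H^j(\theta_{k,p}(\delta_{\rho_k}g))&=H^j(p)+\rho_k\,S^j(p)\pi_0(g)+o(\rho_k).
\end{split}
\end{equation}
Also, $\pi$ is $1$-Lipschitz for $d$, since $\pi_k$ is $1$-Lipschitz for $d_k$.

Let $f\from K\to\MM$ be Lipschitz, with $K\subset G$. We may assume that $K$ is compact and so small that $\pi\circ f$ lifts to $\R^2$. Extend this lift to a Lipschitz map $u\from G\to\R^2$. Extend the maps $H^j\circ f$ to uniformly Lipschitz maps $u^j\from G\to\R^2$; after truncation, $u^j\to0$ uniformly. Then the horizontal derivatives $Du^j$ tend to $0$ weak-$*$ in $L^\infty$.

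Almost every $x\in K$ is a density point of $K$ at which $u$ and all the $u^j$ are Pansu differentiable \cite{Pansu}. For such an $x$, by the proof of part (1), a subsequence of the maps
$$g\mapsto\delta_{1/\rho_k}\,\theta_{k,f(x)}^{-1}\bigl(f(x\,\delta_{\rho_k}g)\bigr)$$
converges to a Lipschitz map $F\from G\to\HH$. By \eqref{eq:blow}, the Pansu differentials of $u$ and $u^j$ at $x$ are $\pi_0\circ F$ and $S^j(f(x))\,\pi_0\circ F$. Therefore
$$Du^j=(S^j\circ f)\,Du\qquad\text{almost everywhere on }K.$$
On $K'=f^{-1}(\MM_0)$, the right side converges boundedly to $Du$. So $Du=0$ almost everywhere on $K'$.

At such a point $x$, we have $\pi_0\circ F=0$. A Lipschitz curve in $\HH$ with constant projection is constant, and $G$ is geodesic, so $F$ is constant. Thus
$$\liminf_{r\to0}\frac{\diam f(K\cap B(x,r))}{r}=0\qquad\text{for almost every }x\in K'.$$
By the $5r$-covering lemma and the Ahlfors regularity of $G$, the image of this set of points is $\cH^Q$-null. The rest of $K'$ is $\cH^Q$-null, and so is its image. Hence $\cH^Q(\MM_0\cap f(K))=\cH^Q(f(K'))=0$. The last sentence of the theorem follows by taking $G=\HH$ and $G=\R$.
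\end{proof}

\section{Examples}\label{sec:examples}

\subsection{An example with a rectifiable set of singular points}\label{sec:ex1}
Let $\mathcal C\subset\R$ be a Cantor set of positive measure, and let $F$ be a smooth function such that $F''$ vanishes exactly on $\mathcal C$. On $\R^5$, take
$$X_1=\partial_1,\qquad X_2=\partial_2+x_1\partial_3+x_3\partial_4+(x_4+F(x_1))\partial_5.$$
Then $X_3:=[X_1,X_2]=\partial_3+F'\partial_5$, and
$$[X_1,X_3]=F''\partial_5,\qquad[X_3,X_2]=\partial_4,\qquad[\partial_4,X_2]=\partial_5.$$
The growth vector is $(2,3,4,5)$ on $E=\{x_1\in\mathcal C\}$ and $(2,3,5)$ elsewhere. So $E$ has positive measure and contains no regular point. At good points of $E$, the nilpotentization is the model filiform group $G$ of step $4$. By Corollary~\ref{cor:group}, $E$ is countably $G$-rectifiable.

\subsection{An example with the same tangents but no common piece}

\begin{proof}[Proof of Proposition~\ref{prop:examples}]
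Use coordinates $x_1,y_1,\dots,x_5,y_5,z_1,z_2$ and Lebesgue measure on $\R^{12}$. Given smooth functions $\lambda_1<\lambda_2<\lambda_3$, where $\lambda_i$ depends only on $x_i$ and has primitive $\Lambda_i$, consider the distribution spanned by the fields $X_i=\partial_{x_i}$ and
\begin{align*}
Y_i&=\partial_{y_i}+x_i\partial_{z_1}+\Lambda_i(x_i)\partial_{z_2}\quad(i=1,2,3),\\
Y_i&=\partial_{y_i}+x_i\partial_{z_2}\quad(i=4,5).
\end{align*}
It is equiregular of step $2$. The first stratum $V_1$ of the nilpotentization is the sum of five mutually commuting planes $P_i=\langle X_i,Y_i\rangle$. The line $[P_i,P_i]$ in the second stratum has slope $\lambda_i$ for $i\le3$, and slope $\infty$ for $i=4,5$.

For a line $\ell$ in the second stratum, $\{v\in V_1:[v,V_1]\subset\ell\}$ is the sum of those $P_i$ with $[P_i,P_i]=\ell$. So an isomorphism between two such algebras preserves $P_4\oplus P_5$, permutes $P_1,P_2,P_3$, and acts on the finite slopes by an affine map. Conversely, affinely equivalent triples of slopes give isomorphic algebras. Let $\g^t$ be the algebra with slopes $(0,t,1)$, for $0<t<\frac12$. It follows that the $\g^t$ are pairwise nonisomorphic, and that every stratified automorphism of $\g^t$ preserves each of $P_1,P_2,P_3$.

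Let $\sigma\from\R\to(0,\frac12)$ be smooth and strictly increasing. Define $M$ and $N$ by the slopes
$$(0,\sigma(x_2),1)\qquad\text{and}\qquad(0,1,1/\sigma(x_3)),$$
respectively. Their tangent algebras are $\g^{\sigma(x_2)}$ and $\g^{\sigma(x_3)}$, by isomorphisms that preserve the labels of the planes. So exchanging the coordinates $x_2$ and $x_3$ gives a volume-preserving diffeomorphism that preserves the type of the tangent.

Suppose that $f\from K\to M$ is a piece of $N$ of positive measure. Lemma~\ref{lem:blowup} with $l=0$ gives $x_2\circ f=x_3$ almost everywhere on $K$. Applying it again, with $\phi=x_2$ and $\psi=x_3$, gives an isomorphism $L\from\g_q\to\g_{f(q)}$ with $dx_2\circ L=dx_3$. But $L(X_3)\in P_3$, so $dx_2(LX_3)=0$, while $dx_3(X_3)=1$. This is a contradiction. Taking $\sigma$ analytic proves the first assertion.

For the second, let $\sigma'$ vanish exactly on a Cantor set $\mathcal C$ of positive measure, and let $E=\{x_2\in\mathcal C\}\subset M$. Put $F_0(t)=\kappa(\g^t)$ and $F_{k+1}(t)=(F_k(t),\kappa(\g^t,0))$. These maps are semialgebraic, hence smooth off a finite set. By induction, $\Phi^M_k=F_k(\sigma(x_2))$ and $d\Phi_k^M=0$ almost everywhere on $E$. In the same way, $\Phi^N_k=F_k(\sigma(x_3))$ almost everywhere on $\{x_3\in\mathcal C\}\subset N$. So \eqref{eq:criterion} holds, although every piece of $N$ in $M$ is null.
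\end{proof}

\begin{thebibliography}{HKST}

\bibitem[ACP]{ACP} G. Alberti, M. Cs\"ornyei, and D. Preiss, \emph{Differentiability of Lipschitz functions, structure of null sets, and other problems}, Proceedings of the International Congress of Mathematicians 2010, Vol.~III, 1379--1394.

\bibitem[AT]{AT} L. Ambrosio and P. Tilli, \emph{Topics on analysis in metric spaces}, Oxford University Press, 2004.

\bibitem[ALD]{ALD} G. Antonelli and E. Le Donne, \emph{Pauls rectifiable and purely Pauls unrectifiable smooth hypersurfaces}, Nonlinear Anal. \textbf{200} (2020), 111983.

\bibitem[ALM]{ALM} G. Antonelli, E. Le Donne, and A. Merlo, \emph{Carnot rectifiability and Alberti representations}, arXiv:2302.01376.

\bibitem[AY]{AY} G. Antonelli and R. Young, \emph{Vertical curves and vertical fibers in the Heisenberg group}, Trans. Amer. Math. Soc. \textbf{379} (2026), 5207--5236.

\bibitem[Bat]{Bate} D. Bate, \emph{Characterising rectifiable metric spaces using tangent spaces}, Invent. Math. \textbf{230} (2022), 995--1070.

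\bibitem[Bel]{Bel} A. Bella\"iche, \emph{The tangent space in sub-Riemannian geometry}, Sub-Riemannian geometry, Progr. Math., vol.~144, Birkh\"auser, 1996, 1--78.

\bibitem[BCR]{BCR} J. Bochnak, M. Coste, and M.-F. Roy, \emph{Real algebraic geometry}, Springer, 1998.

\bibitem[BI]{BI} D. Burago and S. Ivanov, \emph{On asymptotic volume of tori}, Geom. Funct. Anal. \textbf{5} (1995), 800--808.

\bibitem[DFO]{DFO} D. Di Donato, K. F\"assler, and T. Orponen, \emph{Metric rectifiability of $\HH$-regular surfaces with H\"older continuous horizontal normal}, arXiv:1906.10215.

\bibitem[vdD]{vdD} L. van den Dries, \emph{Tame topology and o-minimal structures}, Cambridge University Press, 1998.

\bibitem[EL]{EL} S. Eriksson-Bique and E. Le Donne, \emph{Non-smooth sub-Riemannian manifolds with non-integer dimension and a Poincar\'e inequality}, arXiv:2610.17863.

\bibitem[HKST]{HKST} J. Heinonen, P. Koskela, N. Shanmugalingam, and J. Tyson, \emph{Sobolev spaces on metric measure spaces}, Cambridge University Press, 2015.

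\bibitem[Jea]{Jean} F. Jean, \emph{Control of nonholonomic systems: from sub-Riemannian geometry to motion planning}, Springer, 2014.

\bibitem[Koz]{Koz} A. Kozhevnikov, \emph{Propri\'et\'es m\'etriques des ensembles de niveau des applications diff\'erentiables sur les groupes de Carnot}, Ph.D. thesis, Universit\'e Paris-Sud, 2015.

\bibitem[LLR]{LLR} E. Le Donne, S. Li, and T. Rajala, \emph{Ahlfors-regular distances on the Heisenberg group without biLipschitz pieces}, Proc. Lond. Math. Soc. (3) \textbf{115} (2017), 348--380.

\bibitem[LDY]{LDY} E. Le Donne and R. Young, \emph{Carnot rectifiability of sub-Riemannian manifolds with constant tangent}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{24} (2023), 71--96; arXiv:1901.11227.

\bibitem[Olv]{Olver} P. Olver, \emph{Equivalence, invariants, and symmetry}, Cambridge University Press, 1995.

\bibitem[Pan]{Pansu} P. Pansu, \emph{M\'etriques de Carnot-Carath\'eodory et quasiisom\'etries des espaces sym\'etriques de rang un}, Ann. of Math. (2) \textbf{129} (1989), 1--60.

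\bibitem[Rum]{Rumin} M. Rumin, \emph{Formes diff\'erentielles sur les vari\'et\'es de contact}, J. Differential Geom. \textbf{39} (1994), 281--330.

\end{thebibliography}

\end{document}
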